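\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{exex}{Extremal Example}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newcommand{\ebar}{\overline{e}}

\title{Short proofs for Ramsey-type tiling problems in dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Classical theorems of Moon and of Burr, Erd\H os and Spencer determine how many disjoint monochromatic triangles a $2$-edge-coloured complete graph must contain. The first allows the triangles to have different colours, and the second does not. Balogh, Freschi and Treglown extended both theorems to $n$-vertex graphs of large minimum degree.

We give short proofs of their two results. Each rests on one extremal choice and one count of missing edges, and neither uses the regularity method. The proofs also give slightly more. In the extension of Moon's theorem, the $o(n)$ error term drops to at most $1$, and it vanishes for all but at most one value of the minimum degree. In the extension of the Burr--Erd\H os--Spencer theorem, the minimum degree condition $65n/66$ is relaxed to $45n/46$.
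\end{abstract}

\maketitle

\section{Introduction}

Tilings are among the few families of graphs for which Ramsey problems have exact answers. An \emph{$H$-tiling} is a family of vertex-disjoint copies of a graph $H$, and $mH$ denotes such a family with $m$ members. The \emph{Ramsey number} $R(H)$ is the least $n$ for which a monochromatic $H$ appears in every red/blue colouring of the edges of $K_n$. For triangles there are two classical results, according to whether or not the whole tiling has to use a single colour.

\begin{theorem}[Burr, Erd\H os and Spencer~\cite{BES}]\label{thm:BES}
If $m\ge2$, then $R(mK_3)=5m$.
\end{theorem}

\begin{theorem}[Moon~\cite{Moon}]\label{thm:Moon}
If $m\ge2$, then any $2$-edge-coloured $K_{3m+2}$ has $m$ vertex-disjoint monochromatic triangles, not necessarily of the same colour.
\end{theorem}

Theorem~\ref{thm:BES} has been developed in several directions. Buci\'c and Sudakov~\cite{BS} studied $R(mH)$ for general $H$. Versions for more colours were obtained by Freschi, Martin and Treglown~\cite{FMT} and by Liu, Turevskii, Wang and Yan~\cite{LTWY}. For random host graphs, see~\cite{ACFMPY,FMT}.

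Another direction, suggested by Schelp~\cite{Schelp}, is to assume only that the host graph has large minimum degree. Balogh, Freschi and Treglown~\cite{BFT} carried this out for Theorems~\ref{thm:BES} and~\ref{thm:Moon}. The purpose of this paper is to simplify the proofs of their two main results. We know of no earlier proofs besides those in~\cite{BFT}.

\subsection{Main results}

The first result is~\cite[Theorem~1.5]{BFT}, where part~\ref{B1} is proved under the stronger hypothesis $\delta\ge65n/66$.

\begin{theorem}\label{thm:B}
A $2$-edge-coloured graph with $n$ vertices and minimum degree $\delta$ contains a monochromatic $mK_3$, where $m$ equals
\begin{enumerate}[label=(B.\arabic*),itemsep=6pt,topsep=6pt]
\item\label{B1} \makebox[3.5cm]{$\left\lfloor\frac{\delta+1}{5}\right\rfloor$} if\quad $\frac{45n}{46}\le\delta$,
\item\label{B2} \makebox[3.5cm]{$\left\lceil\frac{5\delta-4n}{2}\right\rceil$} if\quad $\frac{4n}{5}\le\delta\le\frac{5n}{6}$.
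\end{enumerate}
Neither value can be increased.
\end{theorem}

The second is~\cite[Theorem~1.7]{BFT}, where part~\ref{M2} has $-o(n)$ in place of $-1$.

\begin{theorem}\label{thm:M}
In a $2$-edge-coloured graph with $n$ vertices and minimum degree $\delta$, the maximum number of vertex-disjoint monochromatic triangles is at least
\begin{enumerate}[label=(M.\arabic*),itemsep=6pt,topsep=6pt]
\item\label{M1} \makebox[3.5cm]{$\left\lfloor\frac{2\delta-n}{3}\right\rfloor$} if\quad $\frac{7n}{8}\le\delta$,
\item\label{M2} \makebox[3.5cm]{$\left\lfloor\frac{4\delta-3n}{2}\right\rfloor-1$} if\quad $\frac{5n}{6}\le\delta\le\frac{7n}{8}$,
\item\label{M3} \makebox[3.5cm]{$5\delta-4n$} if\quad $\frac{4n}{5}\le\delta\le\frac{5n}{6}$.
\end{enumerate}
The term $-1$ in~\ref{M2} can be omitted when $\delta\le7(n-1)/8$. Apart from this term, none of the bounds can be increased.
\end{theorem}

As in~\cite{BFT}, parts~\ref{B2}, \ref{M1} and~\ref{M3} follow quickly from the Hajnal--Szemer\'edi theorem. The work lies in~\ref{M2} and~\ref{B1}, and we treat both in the same way. We take an optimal tiling for which the cliques among the uncovered vertices are as large as possible. A tile that is well joined to suitable uncovered cliques could be exchanged for another, releasing a vertex that enlarges one of them. So every tile sends some non-edges to these cliques, and the minimum degree limits the total number of such non-edges.

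For~\ref{M2}, this argument replaces all the ingredients used in~\cite{BFT}: the Regularity Lemma, the Blow-up Lemma, clique tilings of the reduced graph, and a Ramsey-type lemma for the blow-up $K_7(2)$. For~\ref{B1}, we keep the bowties of~\cite{BES} and the idea from~\cite{BFT} of exchanging bowties to grow an uncovered clique. What changes is that the clique becomes part of the extremal choice and the uncovered vertices are included in the count. This removes the separate lower bound on the number of bowties, the iterative procedure, and the analysis of how that procedure ends. Optimising the uncovered part of a maximum tiling is a familiar device in uncoloured problems; see, e.g.,~\cite{ABHP}.

\subsection{Organisation of the paper and notation}

Section~\ref{sec:ex} recalls the constructions that establish sharpness. We prove Theorem~\ref{thm:M} in Section~\ref{sec:M} and Theorem~\ref{thm:B} in Section~\ref{sec:B}. Section~\ref{sec:end} records what remains open.

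Throughout, $G$ is a red/blue edge-coloured graph with $n$ vertices and minimum degree $\delta$, and
\[k:=n-\delta\ge1.\]
Thus $5\delta-4n=n-5k$, $4\delta-3n=n-4k$ and $2\delta-n=n-2k$. We identify cliques with their vertex sets, and regard the empty set as a clique.

A vertex $u$ \emph{misses} a vertex $v$ if $uv\notin E(G)$. In particular, \emph{every vertex misses itself}. Let $\ebar(X,Y)$ be the number of pairs $(x,y)\in X\times Y$ such that $x$ misses $y$. We say that $X$ is \emph{complete} to $Y$ if $\ebar(X,Y)=0$. Each vertex misses at most $k$ vertices, so
\begin{equation}\label{eq:budget}
\ebar(V(G),S)\le k|S|\qquad\text{for every }S\subseteq V(G).
\end{equation}

\section{Extremal examples for Theorems~\ref{thm:B} and~\ref{thm:M}}\label{sec:ex}

The constructions below are Extremal Examples~1, 5 and~3 of~\cite{BFT}, respectively. Each has $n$ vertices and minimum degree $n-k$.

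\subsection{Extremal example for Theorem~\ref{thm:M}}

\begin{exex}\label{ex:1}
Let $n\ge5k$. Take disjoint sets $V_0,\dots,V_5$ with $|V_0|=n-5k$ and $|V_1|=\dots=|V_5|=k$. Join all pairs of vertices except those inside one of $V_1,\dots,V_5$. Put $W_1:=V_0\cup V_1$ and $W_i:=V_i$ for $2\le i\le5$. For $i\ne j$, colour the edges between $W_i$ and $W_j$ red if $i-j\equiv\pm1\pmod5$, and blue otherwise. Colour the edges inside $W_1$ red.
\end{exex}

A triangle meeting three of the sets $W_i$ is not monochromatic. So every monochromatic triangle has an edge inside $W_1$, and this edge meets $V_0$. Such a triangle is red, and therefore avoids $V_3\cup V_4$. Hence the number of disjoint monochromatic triangles is at most
\[\min\left\{n-5k,\ \frac{n-4k}{2},\ \frac{n-2k}{3}\right\}.\]
This proves the last assertion of Theorem~\ref{thm:M}.

\subsection{Extremal examples for Theorem~\ref{thm:B}}

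\begin{exex}
In Extremal Example~\ref{ex:1}, split $V_0$ into sets $X$ and $Y$ whose sizes differ by at most one. Recolour blue every edge inside $W_1$ that meets $Y$.
\end{exex}

A monochromatic triangle still has an edge inside $W_1$, so it meets $X$ if it is red and $Y$ if it is blue. A monochromatic tiling thus has at most $\lceil(n-5k)/2\rceil$ triangles, and~\ref{B2} is sharp.

\begin{exex}
Let $n\ge46k$ and $m:=\lfloor(\delta+1)/5\rfloor$. Take disjoint sets $S,X,Y$ of sizes $k$, $3m+2$ and $\delta-3m-2$, and join all pairs of vertices except those inside $S$. Colour the edges inside $X$ and the edges between $S$ and $Y$ red, and all other edges blue.
\end{exex}

Here $0\le|Y|\le2m+1$. Every red triangle lies in $X$, and every blue triangle has at least two vertices in $Y$. So there is no monochromatic $(m+1)K_3$, and~\ref{B1} is sharp.

\section{Proof of Theorem~\ref{thm:M}}\label{sec:M}

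For parts~\ref{M3} and~\ref{M1} we use the Hajnal--Szemer\'edi theorem, stated here for the complementary graph.

\begin{theorem}[Hajnal and Szemer\'edi~\cite{HS}]\label{thm:HS}
If every vertex of a graph has at most $k-1$ non-neighbours other than itself, then the vertex set can be partitioned into $k$ cliques whose sizes differ by at most one.
\end{theorem}

The only other inputs to this paper are three classical facts about small cliques. The first is due to Goodman~\cite{Goodman}, and the others are the cases $m=2$ of Theorems~\ref{thm:Moon} and~\ref{thm:BES}. All three are also quoted in~\cite{BFT}. For convenience, the appendix verifies them directly.

\begin{fact}\label{fact}
In any $2$-edge-colouring,
\begin{enumerate}[label=(\alph*)]
\item\label{K6} $K_6$ contains at least two monochromatic triangles;
\item\label{K8} $K_8$ contains two disjoint monochromatic triangles;
\item\label{K10} $K_{10}$ contains two disjoint monochromatic triangles of the same colour.
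\end{enumerate}
\end{fact}

\subsection{Proof of Theorem~\ref{thm:M}\ref{M3}}

Here $5k\le n\le6k$. Of the $k$ cliques given by Theorem~\ref{thm:HS}, exactly $n-5k$ have six vertices, and each of these contains a monochromatic triangle.\qed

\subsection{Proof of Theorem~\ref{thm:M}\ref{M1}}

Here $n\ge8k$. By Theorem~\ref{thm:HS} and Fact~\ref{fact}\ref{K8}, any set of at least $8k$ vertices contains $2k$ disjoint monochromatic triangles. So we can remove $\lfloor(n-8k)/3\rfloor$ monochromatic triangles one at a time, and then find $2k$ more. The total is $\lfloor(n-2k)/3\rfloor$.\qed

\subsection{Proof of Theorem~\ref{thm:M}\ref{M2}}

The following lemma holds for all $n$ and $k$.

\begin{lemma}\label{lem:key}
The maximum number $t$ of disjoint monochromatic triangles in $G$ satisfies at least one of
\[\text{\rm(i) }\ t\ge n-5k,\qquad\text{\rm(ii) }\ 2t\ge n-4k-1,\qquad\text{\rm(iii) }\ 3t\ge n-2k-6.\]
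\end{lemma}

\begin{proof}
Choose a family $\mathcal T$ of $t$ disjoint monochromatic triangles, together with a partition of the set $U$ of uncovered vertices into non-empty cliques $Q_1,\dots,Q_s$, so that $(|Q_1|,\dots,|Q_s|)$ is lexicographically largest. Any family of disjoint uncovered cliques extends to such a partition by adding single vertices. Hence, for every $i$,
\begin{equation}\label{eq:max}
Q_i\text{ is a largest clique in }Q_i\cup\dots\cup Q_s.
\end{equation}
In particular, the sizes are non-increasing. A vertex of $Q_s$ misses a vertex in every $Q_i$, so $s\le k$. Also, no $Q_i$ has more than five vertices, by Fact~\ref{fact}\ref{K6} and the maximality of $t$.

If none of the sizes $3,4,5$ occurs twice, then $n-3t=|U|\le2k+1+2+3$, which is (iii). Otherwise, let $q\in\{3,4,5\}$ be the largest size that occurs twice, and let $A:=Q_i$ and $B:=Q_{i+1}$ be the first two cliques of that size. We count the pairs of vertices $(v,w)$ such that $w\in A\cup B$ and $v$ misses $w$.

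First consider $v\in U$. By~\eqref{eq:max}, no vertex of $Q_i\cup\dots\cup Q_s$ is complete to $A$. For $j<i$, the vertices of $Q_j$ that are complete to $A$ form a clique with $A$, so there are at most $|Q_j|-q$ of them. The same statements hold for $B$. Therefore
\begin{equation}\label{eq:U}
\ebar(U,A\cup B)\ge2(n-3t-D),\qquad\text{where }D:=\sum_{j<i}(|Q_j|-q).
\end{equation}
The sizes $|Q_j|$ with $j<i$ are distinct elements of $\{q+1,\dots,5\}$. So $D$ is at most $3$, $1$ or $0$ when $q$ is $3$, $4$ or $5$, respectively.

\begin{claim}\label{claim:T}
Every $T\in\mathcal T$ satisfies $\ebar(T,A\cup B)\ge2^{q-3}$.
\end{claim}

\begin{proof}
Suppose not. Swapping $A$ and $B$ if necessary, we may assume that $\ebar(T,A)\le\ebar(T,B)$.

If $q\in\{3,4\}$, then $\ebar(T,A\cup B)\le q-3\le1$. So $T$ is complete to $A$ and to three vertices of $B$. These three vertices form a $K_6$ with $T$, which contains a monochromatic triangle $T'\ne T$ by Fact~\ref{fact}\ref{K6}. Replace $T$ by $T'$ and pick $v\in T\setminus T'$. The cliques $Q_1,\dots,Q_{i-1}$ and $A\cup\{v\}$ are now uncovered, contradicting the lexicographic choice.

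If $q=5$, then $\ebar(T,A\cup B)\le3$, so $\ebar(T,A)\le1$. If $\ebar(T,A)=0$, then $T\cup A$ is a $K_8$. If $\ebar(T,A)=1$, then $\ebar(T,B)\le2$, so some $x\in T$ is complete to $B$ and some $y\in T\setminus\{x\}$ is complete to $A$. This gives two disjoint copies of $K_6$. In either case, Fact~\ref{fact} lets us replace $T$ by two disjoint monochromatic triangles, contradicting the maximality of $t$.
\end{proof}

Combining~\eqref{eq:budget}, \eqref{eq:U} and Claim~\ref{claim:T}, we obtain
\[2(n-3t-D)+2^{q-3}t\le2qk.\]
For $q=5$ this gives (i), and for $q=4$ it gives (ii). For $q=3$ it gives
\[5t\ge2n-6k-6>(n-4k-1)+(n-2k-6),\]
so (ii) or (iii) holds.
\end{proof}

Now let $6k\le n\le8k$, and put $m:=\lfloor(n-4k)/2\rfloor$ and $r:=8k-n=7n-8\delta$. If $r=0$, then~\ref{M1} gives $t\ge2k=m$. Otherwise we apply Lemma~\ref{lem:key}. Since $n\ge6k$ and $t$ is an integer, each of (i) and (ii) implies $t\ge m$. Inequality (iii) says that
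\[t\ge\frac{n-4k}{2}-2+\frac r6.\]
This yields $t\ge m-1$ as $r\ge1$. It yields $t\ge m$ if $r\ge7$, that is, if $\delta\le7(n-1)/8$.\qed

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

Part~\ref{B2} follows from~\ref{M3} by keeping the triangles of the more common colour. For part~\ref{B1} we use the bowties of~\cite{BES}, which we require to span cliques.

\begin{define}
A \emph{bowtie} is a clique on five vertices that contains both a red triangle and a blue triangle.
\end{define}

The next lemma is a condensed form of~\cite[Lemmas~4.2 and~4.3]{BFT}, with essentially the same proof.

\begin{lemma}\label{lem:bowtie}
Let $K$ be a clique containing a red triangle and a blue triangle.
\begin{enumerate}[label=(\alph*)]
\item\label{bowA} Every vertex of a monochromatic triangle in $K$ belongs to a bowtie in $K$.
\item\label{bowB} If an edge $xy$ of $K$ avoids the two given triangles, then some bowtie in $K$ contains $x$ or $y$.
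\end{enumerate}
\end{lemma}

\begin{proof}
(a) Say $v$ lies in a red triangle $R$, and let $L$ be a blue triangle. If $R$ and $L$ meet, then $R\cup L$ is a bowtie, so assume they do not. If some vertex of $R$ has two blue neighbours in $L$, then these form a bowtie with $R$. Otherwise, $v$ and any other vertex $w\in R$ have a common red neighbour in $L$, and $L\cup\{v,w\}$ is a bowtie.

(b) Say $xy$ is red, and let $L$ be the given blue triangle. Either some vertex of $L$ sends red edges to both $x$ and $y$, or one of $x,y$ has two blue neighbours in $L$. In both cases $x$ or $y$ lies in a monochromatic triangle, and (a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\ref{B1}]
We have $n\ge46k$. Put $m:=\lfloor(\delta+1)/5\rfloor$, so that $n\ge5m+k-1$, and suppose that $G$ has no monochromatic $mK_3$.

Choose $b$ bowties, $t$ monochromatic triangles of a single colour, and a clique $A$, all pairwise disjoint. If $t>0$, we require $A$ to be complete to one of the $t$ triangles, which we call $T$. If $t=0$, we set $T:=\emptyset$. Make this choice so that $(b,t,|A|)$ is lexicographically largest. Let $U\supseteq A$ be the set of vertices outside the $b$ bowties and the $t$ triangles.

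A monochromatic triangle in $A$ would allow us to increase $t$ or, by Lemma~\ref{lem:bowtie}\ref{bowA} applied to $A\cup T$, to increase $b$. Hence $|A|\le5$. By the maximality of $|A|$,
\begin{equation}\label{eq:miss}
\text{every vertex of $U$ misses a vertex of $A\cup T$.}
\end{equation}
Each bowtie contains triangles of both colours, so $b+t\le m-1$. It follows that
\begin{equation}\label{eq:sizeU}
|U|=n-5b-3t\ge5(m-b-t)+2t+k-1\ge k+4+2t.
\end{equation}

\begin{claim}\label{claim:S}
If $A\cup T\subseteq S\subseteq V(G)$ and $|S|\le10$, then one of the $b$ bowties is complete to $S$.
\end{claim}

\begin{proof}
Otherwise, \eqref{eq:miss} and~\eqref{eq:budget} give $b+|U|\le\ebar(V(G),S)\le10k$. However, by~\eqref{eq:sizeU},
\[5(b+|U|)=n+4|U|-3t>n+4k\ge50k.\qedhere\]
\end{proof}

Suppose that $U\setminus A$ contains an edge $xy$. By Claim~\ref{claim:S}, one of the chosen bowties, $B$ say, is complete to $A\cup T\cup\{x,y\}$. By Lemma~\ref{lem:bowtie}\ref{bowB}, the clique $B\cup\{x,y\}$ contains a bowtie $B'$ that omits some $v\in B$. Replacing $B$ by $B'$ and $A$ by $A\cup\{v\}$ contradicts our choice.

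So $U\setminus A$ is independent. Any vertex in it misses all of $U\setminus A$ and, by~\eqref{eq:miss}, at least one further vertex. Thus $|U\setminus A|\le k-1$, and so $|U|\le k-1+|A|\le k+4$. Comparing this with~\eqref{eq:sizeU} gives $t=0$, $b=m-1$ and $|A|=5$.

By Claim~\ref{claim:S}, one of the bowties forms a $K_{10}$ with $A$, and this contains a monochromatic $2K_3$ by Fact~\ref{fact}\ref{K10}. Each of the other $m-2$ bowties supplies a triangle of the same colour. We obtain a monochromatic $mK_3$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The proof of Lemma~\ref{lem:key} does not use the Hajnal--Szemer\'edi theorem. By itself, the lemma comes within $2$ of the optimal bound in all three ranges of Theorem~\ref{thm:M}.

Balogh, Freschi and Treglown~\cite[Section~5.2]{BFT} expect that~\ref{M2} needs no error term at all. Our results confirm this unless $7(n-1)/8<\delta<7n/8$. For each $n$ this leaves at most one value of $\delta$, and there the upper and lower bounds differ by one. They also ask~\cite[Question~1.6]{BFT} for the size of the largest monochromatic tiling throughout the range $\delta\ge4n/5$. The argument of Section~\ref{sec:B} does not address the range $5n/6<\delta<45n/46$.

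\section*{Appendix}

We verify the classical Fact~\ref{fact}, so that Theorem~\ref{thm:HS} is the only result taken on trust.

\smallskip

(a) At each vertex of $K_6$, at most six pairs of edges have different colours. Every non-monochromatic triangle contains exactly two such pairs, so at most $18$ of the $20$ triangles are non-monochromatic.

\smallskip

(b) In a $K_5$ with no monochromatic triangle, no vertex has three edges of one colour, so each colour forms a $5$-cycle. In $K_8$, take a monochromatic triangle $cxy$, say red. We may assume that the set $P$ of the other five vertices contains no monochromatic triangle. Then $P\cup\{c\}$ contains a monochromatic triangle $T=cp_4p_5$, where $p_1p_2p_3p_4p_5$ is the cycle on $P$ in the colour of $T$. We find two disjoint monochromatic triangles, each of which equals $T$ or avoids $c$.

This is immediate if $\{x,y,p_1,p_2,p_3\}$ contains a monochromatic triangle. Otherwise, after swapping $x$ and $y$ if necessary, the cycle $p_1p_2p_3yx$ is monochromatic. It is red because $xy$ is red, and so $xp_2,xp_3,yp_1,yp_2$ are blue. The edge $xp_5$ forms a monochromatic triangle with $p_1$ if it is red, and with each of $p_2,p_3$ if it is blue. Likewise, $yp_4$ forms one with $p_3$ or with each of $p_1,p_2$. In every case the two third vertices can be chosen distinct.

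\smallskip

(c) If all monochromatic triangles in $K_{10}$ have the same colour, apply (b). Otherwise, Lemma~\ref{lem:bowtie}\ref{bowA} gives a bowtie, whose red and blue triangles share a vertex $c$. We may assume that the set $P$ of the other five vertices contains no monochromatic triangle. By symmetry, $P\cup\{c\}$ contains a red triangle $T$. Apply the argument in (b), with $cxy$ the red triangle of the bowtie. Either both resulting triangles are red, or one of them is blue and avoids $c$. In the latter case it is disjoint from the blue triangle of the bowtie.\qed

\end{document}
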